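# Spin-Orbit Coupling of Any Strength via Strong Driving with Minimal Micromotion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating a Raman coupling tunes the spin-orbit coupling (SOC) of ultracold atoms, but only below the strength set by the photon recoil, and at the price of micromotion that heats the gas. Here we show theoretically that the same two beams and two levels can give SOC of any strength. For short pulses the micromotion energy never exceeds one recoil energy, and it vanishes at odd multiples of the undriven strength. We prove that no strong drive of these beams does better, and we obtain a sharp bound for Rashba and Weyl SOC under arbitrary two-level driving.

---

Spin-orbit coupling (SOC) ties the spin of a particle to its motion. Its strength sets the energy scale of the stripe phases and topological states sought in quantum gases [1]. In the standard realization [2], two Raman beams with recoil momentum $k$ fix this strength at $\alpha_0=k/m$ (we set $\hbar=1$). Following Ref. [3], Jiménez-García *et al.* [4] modulated the Raman coupling with amplitude $\Omega_R$ and frequency $\omega$, and demonstrated the law $\alpha=J_0(\Omega_R/\omega)\alpha_0$. This method, studied further in Refs. [5,6], can only weaken the coupling: $-0.403\le\alpha/\alpha_0\le1$.

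Pulsed magnetic gradients [7–10] have no such ceiling, but their micromotion grows with the coupling. The sinusoidal gradient of Ref. [9] gives each atom a micromotion energy equal to half the SOC energy $m\alpha^2/2$, and collisions turn micromotion into heat [11]. In this letter we remove the ceiling on Raman SOC while keeping the micromotion energy at or below the recoil energy $E_L=k^2/2m$. Our sequence borrows the alternating $\pi$ pulses of large-area atom interferometers [12] and the gated weak coupling of Refs. [9,13]. Unlike the recoil multiplication of Ref. [14], it needs no additional atomic levels. We then determine the least micromotion with which a given SOC can be produced.

We consider two levels split by $\omega_Z$, illuminated by two beams with frequency difference $\Delta\omega$. For the polarizations of Ref. [4], the beams act as a linearly polarized effective magnetic field proportional to $\cos(2kx-\Delta\omega\,t)$, perpendicular to the bias field. This field is resonant both for $\Delta\omega\approx\omega_Z$ and for $\Delta\omega\approx-\omega_Z$, with opposite momentum transfer. The modulators can therefore select either of two *tones* without moving a beam. In the rotating wave approximation the Hamiltonian is $\mathbf p^2/2m+B(x,t)$, with

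$$
B=\tfrac12\left[\left(\Omega_+e^{2ikx}+\Omega_-e^{-2ikx}\right)\sigma_++{\rm H.c.}\right]+\tfrac{\delta}{2}\sigma_z . \tag{1}
$$

The complex couplings $\Omega_\pm(t)$ and the detuning $\delta(t)$ are the controls. We write $Z=e^{ikx\sigma_z}$, so that tone $s=\pm1$ with real amplitude couples through $X_s=Z^s\sigma_xZ^{-s}$. The target is

$$
H_\kappa=\frac{(\mathbf p+\kappa\sigma_z\mathbf e_x)^2}{2m}+\frac{\Omega_0}{2}\sigma_x+\frac{\delta_0}{2}\sigma_z ,\qquad \alpha=\frac{\kappa}{m}. \tag{2}
$$

A static $\Omega_+$ gives $H_k$ after the transformation $Z$. We keep $\Omega_0\neq0$, since otherwise $\kappa$ can be gauged away [9].

By *strong driving* we mean $B=B_{\rm s}+B_{\rm w}$, where both parts are fixed, piecewise smooth waveforms in $\omega t$ with period $T=2\pi/\omega$. The amplitude of $B_{\rm s}$ is proportional to $\omega$, and that of $B_{\rm w}$ is independent of $\omega$. Let $W(x,t)\in{\rm SU}(2)$ solve $i\partial_tW=B_{\rm s}W$, with $W(x,T)=\pm W(x,0)$. The drive of Ref. [4] is of this kind. Writing the laboratory state as $W\psi$ gives, exactly,

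$$
H(t)=\frac{(\mathbf p+A\mathbf e_x)^2}{2m}+W^\dagger B_{\rm w}W,\qquad A=-iW^\dagger\partial_xW\equiv\mathbf a\cdot\boldsymbol\sigma . \tag{3}
$$

Traps and spin-independent interactions commute with $W$ and are unchanged. With a bar denoting the time average,

$$
\bar H=\frac{(\mathbf p+\bar A\mathbf e_x)^2}{2m}+\overline{W^\dagger B_{\rm w}W}+E_{\rm mm},\qquad E_{\rm mm}=\frac{\overline{|\mathbf a-\bar{\mathbf a}|^2}}{2m}. \tag{4}
$$

Here $E_{\rm mm}$ is the micromotion energy per atom. With one tone, $W$ is $Z$ times a uniform rotation, so $|\mathbf a|=k$ and $|\alpha|\le\alpha_0$ for every waveform.

Two tones give access to a ladder of frames. For $n=0,1,2,\dots$ define *rung* $n$ by

$$
W_n(\Theta)=Z^{s_n}e^{-i\Theta\sigma_x/2}Z^{2n},\qquad s_n=(-1)^n . \tag{5}
$$

The field $B_{\rm s}=\dot\Theta X_{s_n}/2$ moves the system along this rung, so $\Theta$ is the accumulated pulse area. Differentiating Eq. (5) gives

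$$
A=2nk\,\sigma_z+s_nk\left(\cos\Theta\,\sigma_z+\sin\Theta\,Z^{-2n}\sigma_yZ^{2n}\right). \tag{6}
$$

When $\Theta\equiv n\pi \pmod{2\pi}$, the identity $Z\sigma_x=\sigma_xZ^{-1}$ shows that

$$
W_n(\Theta)=W_{n+1}(\Theta)=e^{-i\Theta\sigma_x/2}Z^{2n+1}.
$$

Switching tones at these pulse areas therefore passes between rungs $n$ and $n+1$.

Choose an integer $j\ge1$, an angle $\theta\in[0,\pi]$ and a fraction $\eta\in(0,1)$. Each period starts from $W=\pm Z$ and has three ingredients.

1. **Weak pulse.** For a time $\eta T/2$, apply only $B_{\rm w}=(\Omega_0X_{+1}+\delta_0\sigma_z)/\eta$. At all other times $B_{\rm w}=0$.
2. **Sweep.** Apply $2j$ identical square $\pi$ pulses, of total duration $\eta T/2$, on rungs $1,2,\dots,j,j,\dots,2,1$. The area $\Theta$ increases from $0$ to $2\pi j$.
3. **Hold.** Interrupt the first pulse on rung $j$ at $\Theta_0=(j-1)\pi+\theta$. For a time $(1-\eta)T$, apply the constant, detuned Raman field

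$$
B_{\rm s}=\frac{\omega}{2(1-\eta)}\,Z^{s_j}\left(\cos\Theta_0\,\sigma_z-\sin\Theta_0\,\sigma_y\right)Z^{-s_j}. \tag{7}
$$

During the hold, $W=Z^{s_j}e^{-i\Theta_0\sigma_x/2}e^{-i\varphi\sigma_z/2}Z^{2j}$, with $\varphi$ increasing uniformly from $0$ to $2\pi$. The hold thus changes $W$ only by a sign, and the sweep then resumes. Every change of rung occurs at an allowed area, and the period ends at $W=\pm Z$.

The averages are now elementary. The weak pulse has $A=k\sigma_z$ and supplies the last two terms of Eq. (2). The two pulses on rung $n$ cover $[(n-1)\pi,n\pi]$ and $[n\pi,(n+1)\pi]$ modulo $2\pi$, which is one full circle. Their mean potential is therefore $2nk\sigma_z$, and the mean over the sweep is $(j+1)k\sigma_z$. In the hold, the transverse part of Eq. (6) turns once about $\mathbf e_z$, leaving the mean $(2j-\cos\theta)k\sigma_z$. Finally, $|\mathbf a|^2$ is independent of $x$ at every instant, so no residual lattice appears. Hence $\bar H$ equals $H_\kappa$ plus a constant, with $\Omega_0$ and $\delta_0$ freely chosen and

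$$
\boxed{\ \frac{\alpha}{\alpha_0}=(1-\eta)(2j-\cos\theta)+\frac{\eta\,(j+2)}{2}\ } \tag{8}
$$

Equation (8) is our main result. As $\theta$ varies, it covers the interval from $2j-1-\eta(3j-4)/2$ to $2j+1-3j\eta/2$. Any target $\alpha>\alpha_0$ is therefore reached exactly, for all sufficiently small $\eta$, by choosing $j$ with $2j-1\le\alpha/\alpha_0<2j+1$.

For $|\alpha|<\alpha_0$, replace the sweep by one $2\pi$ pulse on rung $0$, interrupted at $\Theta_0=\theta$. This gives $\alpha/\alpha_0=(1-\eta)\cos\theta+\eta/2$. Exchanging the tones reverses the sign of $\alpha$, so all real strengths are available.

One may also replace the hold by a sinusoidal drive on rung $j$, centered on $\Theta=j\pi$ or $(j-1)\pi$. As $\eta\to0$, Eq. (6) then gives $\alpha=[2j\pm J_0(\Omega_R/\omega)]\alpha_0$. The law of Ref. [4] is the member $j=0$ of this family.

The mean of $|\mathbf a-2jk\mathbf e_z|^2$ is $k^2$ in the hold, $(2j-1)^2k^2$ in the weak pulse, and $[4(j-n)^2+1]k^2$ on rung $n$ of the sweep. Averaging these and subtracting $(\kappa-2jk)^2$ gives

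$$
\frac{E_{\rm mm}}{E_L}=1-\left(\frac{\alpha}{\alpha_0}-2j\right)^2+\frac{\eta}{3}(j-1)(8j-1). \tag{9}
$$

For the rung-$0$ sequence, $E_{\rm mm}/E_L=1-\alpha^2/\alpha_0^2$. In the limit of short pulses, the micromotion energy is thus periodic in $\alpha$. It is at most $E_L$ however strong the SOC, and it vanishes at $\alpha=\pm\alpha_0,\pm3\alpha_0,\pm5\alpha_0,\dots$

The averaged Hamiltonian governs the interacting dynamics at high frequency, by a standard averaging argument [15] that we make explicit. Take $N$ atoms with any spin-independent trap and interaction potential that is bounded and has bounded derivatives. Let $H(t)$ and $\bar H$ now denote the $N$-atom operators, and let $U(t)$ be the propagator of $H(t)$. Put $V=H-\bar H$ and $M(t)=\int_0^tV\,dt'$. Then $M$ is periodic, and equals $T$ times a first-order differential operator with smooth, bounded coefficients. For $\psi_t=e^{-i\bar Ht}\psi$ with $\psi$ smooth and of finite $\|\bar H\psi\|$,

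$$
\frac{d}{dt}\left[U^\dagger(1-iM)\psi_t\right]=U^\dagger\left([\bar H,M]+VM\right)\psi_t . \tag{10}
$$

The second-order part of $\bar H$ is a spin scalar, so the third derivatives cancel in the commutator. The operator in parentheses is then $T$ times a second-order operator with bounded coefficients. The second derivatives of $\psi_t$ are controlled by the conserved quantity $\|\bar H\psi\|+\|\psi\|$. Integrating Eq. (10) yields

$$
\left\|U(t)\psi-e^{-i\bar Ht}\psi\right\|\le\frac{c_1+c_2t}{\omega}. \tag{11}
$$

The constants depend on $N$, $\psi$, the potential and the waveform, but not on $t$ or $\omega$.

No other waveform has less micromotion. Consider *any* strong drive of the form (1), with any smooth initial frame $W(x,0)$. Suppose that $\bar H$ equals $H_\kappa$ up to a spin-independent potential, with $\kappa\ne0$ and $\Omega_0\neq0$. Then, for every integer $j$,

$$
\langle E_{\rm mm}\rangle\ge E_L\left[1-\left(\frac{\alpha}{\alpha_0}-2j\right)^2\right], \tag{12}
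$$

where angle brackets denote the spatial average. Equation (9) attains this bound as $\eta\to0$. For $|\alpha|<3\alpha_0$ it is attained already at finite $\eta$.

To prove Eq. (12), set $L=\pi/2k$. Both parts of the drive satisfy $B(x+L,t)=\sigma_zB(x,t)\sigma_z$. Thus $W(x+L,t)$ and $i\sigma_zW(x,t)$ solve the same equation in time, and

$$
W(x+L,t)=i\sigma_zW(x,t)\,g(x)
$$

for some time-independent $g(x)\in{\rm SU}(2)$. Translation by $L$ therefore maps $A$ to $g^\dagger Ag-ig^\dagger g'$, and conjugates $W^\dagger B_{\rm w}W$ by $g$. The time averages of these two quantities are uniform by hypothesis, so

$$
g'=i\kappa[g,\sigma_z],\qquad [g,F]=0,\qquad F\equiv\Omega_0\sigma_x+\delta_0\sigma_z .
$$

The second condition gives $g=u(x)+iv(x)F$ with real $u$ and $v$. The first then reads $u'+iv'F=2i\kappa\Omega_0v\,\sigma_y$. Its $\sigma_y$ component forces $v=0$, so $g=\pm1$.

Now fix $t$ and consider the curve $R(x)=W(x,t)Z^{-2j}$. We view ${\rm SU}(2)$ as the unit three-sphere with inner product $\frac12{\rm tr}(R_1^\dagger R_2)$. Since $Z^{2j}$ changes only by a sign under $x\to x+L$, we have $R(L)=\pm i\sigma_zR(0)$. These two points are orthogonal, so the curve joining them has length at least $\pi/2=kL$. Its speed is $|\mathbf a-2jk\mathbf e_z|$, because

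$$
-iR^\dagger R'=Z^{2j}(A-2jk\sigma_z)Z^{-2j}.
$$

The Cauchy–Schwarz inequality gives $\langle|\mathbf a-2jk\mathbf e_z|^2\rangle\ge k^2$ at every instant. Averaging over time and subtracting $|\bar{\mathbf a}-2jk\mathbf e_z|^2=(\kappa-2jk)^2$ proves Eq. (12).

This geometric bound controls collisional heating. We evaluate the heating for a homogeneous, three-dimensional, two-component Fermi gas with zero-range interactions and contact density $\mathcal C$ [16]. This step uses Fermi's golden rule, to leading order for $\omega$ far above the other energy scales of the gas.

Expand $\mathbf a-\bar{\mathbf a}=\sum_{l\ne0}\mathbf a_le^{-il\omega t}$. Harmonic $l>0$ is absorbed by a close pair, which separates with relative momentum $q=\sqrt{ml\omega}$. Such pairs are spin singlets with momentum distribution $\mathcal C/q^4$. They couple to the drive through $(q_x/m)\,\mathbf a_l\cdot(\boldsymbol\sigma_1-\boldsymbol\sigma_2)$, with $\mathbf a_l$ evaluated at the position of the pair. The other terms in $V$ lack the large factor $q$. The final states are $p$-wave triplets, which do not interact, so the rate per volume is

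$$
\Gamma_l=2\pi\!\int\!\frac{d^3q}{(2\pi)^3}\frac{\mathcal C}{q^4}\frac{4q_x^2\langle|\mathbf a_l|^2\rangle}{m^2}\,\delta\!\left(\frac{q^2}{m}-l\omega\right)=\frac{2\mathcal C\langle|\mathbf a_l|^2\rangle}{3\pi m\sqrt{ml\omega}} .
$$

For uniform $\mathbf a_l$, this is the known spin-conductivity tail $\mathcal C/[3\pi(m\omega)^{3/2}]$ [17]. The heating power per volume, $P=\sum_{l>0}l\omega\Gamma_l$, obeys

$$
P=\frac{\mathcal C}{3\pi m}\sqrt{\frac{\omega}{m}}\sum_{l\ne0}\sqrt{|l|}\,\langle|\mathbf a_l|^2\rangle\ \ge\ \frac{2\mathcal C}{3\pi}\sqrt{\frac{\omega}{m}}\,\langle E_{\rm mm}\rangle . \tag{13}
$$

The last step is Parseval's identity. Equality holds for a single harmonic, for which the $\sqrt\omega\,E_{\rm mm}$ dependence was found in Ref. [11]. Equations (12) and (13) together bound the heating of every waveform from below.

Our sequence attains this bound too. Let $\mathbf b$ be the difference between $\mathbf a$ and the potential of the hold continued over a whole period with $\varphi=\omega t$. The latter has only the harmonics $l=0,\pm1$. The function $\mathbf b$ is continuous in time. During the hold, $\mathbf b$ and $\dot{\mathbf b}/\omega$ are $O(\eta)$. In the remaining fraction $\eta$ of the period, they are $O(1)$ and $O(1/\eta)$, respectively. Hölder's inequality then gives

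$$
\sum_{|l|\ge2}\sqrt{|l|}\,|\mathbf a_l|^2\le\Big(\sum_l|\mathbf b_l|^2\Big)^{3/4}\Big(\sum_ll^2|\mathbf b_l|^2\Big)^{1/4}=O(\sqrt\eta). \tag{14}
$$

The coefficient of $\sqrt\omega$ in $P$ therefore exceeds its lower bound by $O(\sqrt\eta)$. At odd multiples of $\alpha_0$ it can be made arbitrarily small.

A second beam pair along $\mathbf e_x$, with $k'/k$ irrational, makes these special strengths dense. Two successive $\pi$ pulses, one from each pair, multiply $W$ by $-e^{2i(\pm k\pm k')x\sigma_z}$. Starting from $Z$, such steps reach a dense set of frames $\pm e^{iKx\sigma_z}$. Spending all but a fraction $\eta$ of each period in one of them gives $\bar H\to H_K$ as $\eta\to0$, and Eq. (14) applies again.

Non-Abelian SOC has no such special strengths. Consider an arbitrary strong drive $B_{\rm s}(\mathbf r,t)$ of a two-level atom, whether optical or magnetic. Let $a$ be the $3\times3$ matrix whose rows are defined by $\mathbf a_\mu\cdot\boldsymbol\sigma=-iW^\dagger\partial_\mu W$, for $\mu=x,y,z$. Suppose that $\bar a$ is uniform, with singular values $\lambda_1,\lambda_2,\lambda_3$. Then at every point

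$$
E_{\rm mm}=\frac{\overline{|a-\bar a|^2}}{2m}\ \ge\ \frac{\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1}{m}, \tag{15}
$$

where $|a|^2$ is the sum of the squared entries. Rashba SOC with wave number $\kappa$ therefore costs at least $\kappa^2/m$, twice its SOC energy, and Weyl SOC costs at least $3\kappa^2/m$. Equation (13) holds unchanged with this $E_{\rm mm}$.

The proof adapts the translation method from the theory of composites [18]. At each instant the potential is a pure gauge, so

$$
\partial_\mu\mathbf a_\nu-\partial_\nu\mathbf a_\mu=2\,\mathbf a_\mu\times\mathbf a_\nu .
$$

The left side averages to zero in time because $\bar a$ is uniform. Every $2\times2$ minor of $a$ thus averages to zero. Choose orthogonal space and spin axes in which $\bar a={\rm diag}(\lambda_i)$. Since $({\rm tr}\,a)^2-{\rm tr}(a^2)$ is twice the sum of the principal $2\times2$ minors,

$$
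\overline{|a|^2}\ \ge\ \overline{{\rm tr}(a^2)}\ =\ \overline{({\rm tr}\,a)^2}\ \ge\ ({\rm tr}\,\bar a)^2=S^2,\qquad S\equiv\sum_i\lambda_i .
$$

Subtracting $|\bar a|^2=\sum_i\lambda_i^2$ gives Eq. (15).

This bound is sharp. Write $\bar a=\sum_i\lambda_i\,\mathbf u_i\otimes\mathbf n_i$ with unit vectors $\mathbf u_i$ and $\mathbf n_i$. The frame $W=e^{i(\mathbf K\cdot\mathbf r)(\mathbf n\cdot\boldsymbol\sigma)}$ has $a=\mathbf K\otimes\mathbf n$. Spending a fraction $\lambda_i/S$ of the period at $\mathbf K=S\mathbf u_i$, $\mathbf n=\mathbf n_i$ gives the required mean, with $\overline{|a|^2}=S^2$. The gradient sequences of Ref. [7] have this form in the impulsive limit, so their micromotion is optimal for Rashba SOC.

Raman beams, which were alternated to synthesize Rashba SOC in Ref. [19], come within a constant of Eq. (15) at any strength. Take fixed pairs along $D$ orthogonal axes, together with uniform radio-frequency (rf) pulses. A Raman and an rf $\pi$ pulse multiply $W$ by $-e^{\pm2ikr_\mu\sigma_z}$, and further rf pulses set the axis $\mathbf n$. Every $\mathbf K\in2k\mathbb Z^D$ is thus reachable from $W=1$. Divide the time allotted to $S\mathbf u_i$ among the corners of the lattice cell containing it, with weights that preserve the mean. This adds at most $k^2$ per axis to $\overline{|a|^2}$. For short pulses, any linear SOC in $D$ dimensions is therefore obtained with $E_{\rm mm}$ at most $DE_L$ above Eq. (15).

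The simplest amplifying sequence has $j=1$ and $\theta=\pi$. It consists of a weak pulse on one tone and two $\pi$ pulses on the other, separated by a dark interval. For $\eta=0.1$, Eqs. (8) and (9) give $\alpha=2.85\,\alpha_0$ and $E_{\rm mm}=0.28\,E_L$. A sinusoidal gradient [9] with the same $\alpha$ has $E_{\rm mm}=4.1\,E_L$.

The price of amplification is optical power. The strong drive has mean Rabi frequency $(j+\sin\theta)\omega$ and peak Rabi frequency $2j\omega/\eta$ in the sweep, and $\omega$ must be large compared with the amplified SOC energy. Spontaneous emission, which we have not included, grows accordingly and favors atoms with narrow optical lines. Unwanted Zeeman levels must be detuned well beyond the peak Rabi frequency. Spin-independent interactions are exact for two-component fermions with $s$-wave scattering, and hold to about $0.5\%$ for the $^{87}$Rb states of Ref. [4]. Equations (8), (9), (12) and (15) do not depend on statistics, whereas Eq. (13) is derived only for fermions. All of our results are analytical and remain to be tested experimentally.

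We have shown that strong driving of one fixed pair of Raman beams can produce SOC of any strength, extending the range $-0.403\le\alpha/\alpha_0\le1$ of sinusoidal modulation to the whole real line. The least micromotion energy that this requires is $E_L[1-(\alpha/\alpha_0-2j)^2]$, where $2j$ is the even integer nearest to $\alpha/\alpha_0$, and an explicit pulse sequence attains it. For Rashba and Weyl SOC, in contrast, every strong two-level drive has a micromotion energy that grows in proportion to the SOC energy.

---

[1] V. Galitski and I. B. Spielman, Nature **494**, 49 (2013); G. I. Martone, arXiv:2608.08121.

[2] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[3] Y. Zhang, G. Chen, and C. Zhang, Sci. Rep. **3**, 1937 (2013).

[4] K. Jiménez-García *et al.*, Phys. Rev. Lett. **114**, 125301 (2015), arXiv:1412.4064.

[5] J. M. Gomez Llorente and J. Plata, Phys. Rev. A **93**, 063633 (2016).

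[6] A. Valdés-Curiel *et al.*, New J. Phys. **19**, 033025 (2017).

[7] Z.-F. Xu, L. You, and M. Ueda, Phys. Rev. A **87**, 063634 (2013); B. M. Anderson, I. B. Spielman, and G. Juzeliūnas, Phys. Rev. Lett. **111**, 125301 (2013).

[8] X. Luo *et al.*, Sci. Rep. **6**, 18983 (2016).

[9] B. Shteynas *et al.*, Phys. Rev. Lett. **123**, 033203 (2019).

[10] D. Burba *et al.*, arXiv:2406.01619.

[11] J.-R. Li, B. Shteynas, and W. Ketterle, Phys. Rev. A **100**, 033406 (2019).

[12] J. M. McGuirk, M. J. Snadden, and M. A. Kasevich, Phys. Rev. Lett. **85**, 4498 (2000).

[13] J. Struck, J. Simonet, and K. Sengstock, Phys. Rev. A **90**, 031601(R) (2014).

[14] R. P. Anderson *et al.*, Phys. Rev. Research **2**, 013149 (2020).

[15] N. Goldman and J. Dalibard, Phys. Rev. X **4**, 031027 (2014).

[16] S. Tan, Ann. Phys. (N.Y.) **323**, 2971 (2008).

[17] J. Hofmann, Phys. Rev. A **84**, 043603 (2011); T. Enss and R. Haussmann, Phys. Rev. Lett. **109**, 195303 (2012).

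[18] G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).

[19] Z. F. Xu and L. You, Phys. Rev. A **85**, 043605 (2012).
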